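\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\Sp{{\mathbb S}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\begin{document}
\title{Sharp Rigidity of Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a complete noncompact three-manifold which is simply connected at infinity, with $\Ric\ge -2g$ and scalar curvature $-6+o(e^{-2\rho})$, is hyperbolic space. No pole, convexity or compactification is assumed. In every dimension we determine the optimal rate of curvature decay in the rigidity theorems of Shi--Tian and Hu--Qing--Shi.
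\end{abstract}

\section{Introduction}

This paper concerns the characterization of hyperbolic space by a lower curvature bound together with the behavior of the curvature at infinity. The rigidity theorems of Min-Oo \cite{M}, Andersson and Dahl \cite{AD}, Wang \cite{W} and Qing \cite{Q} presuppose good coordinates at infinity. Shi and Tian \cite{ST} replaced these by the intrinsic condition $|K+1|=O(e^{-\alpha\rho})$, where $K$ is the sectional curvature and $\rho$ is the distance from a point $o$. They proved that a complete manifold $(X^{n+1},g)$ with $\Ric\ge-ng$ and $\alpha>2$ is $\HH^{n+1}$, provided that $o$ is a pole and a large sphere about $o$ is convex. For $n=3$ they also required an $L^1$ curvature condition. They expected the pole to be unnecessary. Dutta and Javaheri \cite{DJ}, and then Li, Qing and Shi \cite{LQS}, dealt with the cut locus for conformally compact manifolds with round conformal infinity. The strongest intrinsic result known to us is due to Hu, Qing and Shi \cite{HQS}. It keeps the curvature conditions of \cite{ST}, and assumes that $X$ is simply connected at infinity and has an \emph{essential set}, that is, a compact convex domain whose outward normal exponential map is a diffeomorphism onto the exterior.

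All manifolds below are connected and $n\ge2$. We call $X$ \emph{simply connected at infinity} if for each compact set $A$ there is a compact set $A'\supset A$ such that every loop in $X\setminus A'$ is null-homotopic in $X\setminus A$. The quotients of $\HH^{n+1}$ show that some topological hypothesis is needed. In dimension three we need no other hypothesis on the structure of the ends.

\begin{theo}\label{A}
Let $(X^3,g)$ be complete, noncompact and simply connected at infinity. If $\Ric\ge-2g$ and the scalar curvature satisfies $R+6=o(e^{-2\rho})$, then $X$ is isometric to $\HH^3$.
\end{theo}

A \emph{collar} is a closed domain in $X$ of the form $(\Sigma\times[0,\infty),\,dr^2+g_r)$, where $\Sigma$ is a closed connected $n$-manifold. We call it \emph{convex} if $\Sigma_r=\Sigma\times\{r\}$ is convex for arbitrarily large $r$. The exterior of a ball about a pole is a collar, and the proofs in \cite{ST,HQS} take place on convex collars. The function $\rho-r$ is bounded on any collar.

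\begin{theo}\label{B}
Let $(X^{n+1},g)$ be complete with $\Ric\ge-ng$, and let it contain a collar with $\Sigma$ simply connected. Suppose that either
\begin{enumerate}
\item[(a)] $n\ne3$, the collar is convex, and $|K+1|=o(e^{-2r})$ on it; or
\item[(b)] $|K+1|=o(e^{-3r})$ on the collar.
\end{enumerate}
Then $X$ is isometric to $\HH^{n+1}$.
\end{theo}

\begin{coro}\label{cor}
Let $(X^{n+1},g)$ have a pole and $\Ric\ge-ng$. Then $X$ is isometric to $\HH^{n+1}$ in each of these cases:
\begin{enumerate}
\item[(i)] $n=2$ and $|K+1|=o(e^{-2\rho})$;
\item[(ii)] $n=3$ and $|K+1|=o(e^{-3\rho})$;
\item[(iii)] $n\ge4$, $|K+1|=o(e^{-2\rho})$, and there are arbitrarily large convex spheres about the pole.
\end{enumerate}
\end{coro}

On a convex collar the critical rate is needed only in the mean, and only along a sequence of radii. Let $E$ be the curvature tensor minus the tensor of constant curvature $-1$, and put
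$$\varepsilon(r)=\int_\Sigma|E|(\cdot,r)\,dA_{g_0}.$$

\begin{theo}\label{C}
Let $(X^{n+1},g)$ be complete with $\Ric\ge-ng$. Let it contain a convex collar, with $\Sigma$ simply connected, on which $|E|=O(e^{-\alpha r})$. Suppose that
$$\begin{array}{lll}
\alpha>1,&\liminf_{r\to\infty}e^{2r}\varepsilon(r)=0,&\text{if }n\ne3,\\[2pt]
\alpha>2,&\liminf_{r\to\infty}e^{3r}\varepsilon(r)=0,&\text{if }n=3.
\end{array}$$
Then $X$ is isometric to $\HH^{n+1}$.
\end{theo}

The condition on $\varepsilon$ holds, for example, if $E\in L^{n/2}$ when $n\neq3$, and if $E\in L^1$ when $n=3$. The rates in Theorem \ref{A} and in all three cases of Corollary \ref{cor} are optimal, in that $o$ cannot be replaced by $O$:

\begin{prop}\label{D}
For each $n\ge2$ there is a complete non-hyperbolic metric on $\RR^{n+1}$ with $\Ric\ge-ng$, $K\le0$ and $|K+1|=O(e^{-2\rho})$. For $n=3$ there is one with $|K+1|=O(e^{-3\rho})$.
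\end{prop}

These metrics are classical, the second being Pedersen's \cite{P}. It shows that the extra condition for $n=3$ in \cite{ST}, whose necessity was questioned there, cannot simply be omitted.

Theorem \ref{C} follows the plan of \cite{ST}: the boundary at infinity is conformally round, so the sharp Sobolev inequality forces equality in the volume comparison theorem. Under our hypotheses the curvature of the boundary is only a distribution, and we use a theorem of Julin, Liimatainen and Salo \cite{JLS}. The Sobolev inequality is tested on a renormalized distance function, as in \cite{DJ,LQS} and recently \cite{Lo}; a single integration by parts disposes of the cut locus.

For Theorem \ref{A} the convex collar has to be constructed. We first show that the Cheeger constant of $X$ has the largest possible value, $2$, since otherwise a neighborhood of infinity would be aspherical. This step uses the prescribed mean curvature functional of Witten--Yau \cite{WY} and Gromov \cite{G}. The Cheeger inequality then controls the flux in a Bochner identity for the Green's function, of a kind familiar from \cite{LW,Co}. This rules out collapsing and produces a convex exhaustion.

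Two questions are left open. We do not know whether for $n\ge3$ the collar can be replaced by simple connectivity at infinity. Nor do we know whether convexity can be dropped from Theorem \ref{B}(a) when $n\ge4$.

Section 2 treats the geometry of a collar at infinity. Section 3 constructs a convex collar in dimension three. Section 4 completes the proofs and gives the examples.

\section{Conformal structure and convexity at infinity}

The Ricci bound plays no role in this section. Put $h_r=e^{-2r}g_r$. We prove the following two results.

\begin{theo}\label{sob}
On a collar as in Theorem \ref{C}, the metrics $h_r$ converge uniformly to a continuous metric $h$ on $\Sigma$, and the limit
$\langle R_h,\phi\rangle=\lim_{r\to\infty}\int_\Sigma\phi\,R(h_r)\,dA_{h_r}$
exists for every Lipschitz function $\phi$. If $n=2$, then $\langle R_h,1\rangle=8\pi$. If $n\ge3$, then for all Lipschitz $u$,
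\begin{equation}\label{Y}
\begin{split}
{\cal Y}(u)&:=\frac{4(n-1)}{n-2}\int_\Sigma|\nabla u|_h^2\,dA_h+\langle R_h,u^2\rangle\\
&\ge n(n-1)|\Sp^n|^{2/n}\Big(\int_\Sigma|u|^{\frac{2n}{n-2}}dA_h\Big)^{\frac{n-2}n}.
\end{split}
\end{equation}
\end{theo}

\begin{theo}\label{cvx}
A collar with $\Sigma$ simply connected and $|E|=o(e^{-3r})$ contains a convex collar with simply connected cross-section.
\end{theo}

We begin with the structure equations of a collar on which $|E|=O(e^{-\alpha r})$, $\alpha>1$. Take a local orthonormal frame of $\Sigma_0$ and extend it by parallel transport in $r$. Let $\theta=(\theta^i)$ be the dual coframe and $\omega=(\omega^i_j)$ the connection forms. Let $S$ be the shape operator of $\Sigma_r$, and $\zeta=S\theta$. We regard $\theta,\omega,\zeta$ as $r$-dependent forms on $\Sigma$, and write $'=\partial_r$, $D=d+\omega\wedge{}$ and $F=d\omega+\omega\wedge\omega$. Then
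\begin{equation}\label{rad}
\theta'=\zeta,\qquad\zeta'=\theta+O(|E|)\theta,\qquad\omega'=O(|E|)\theta,
\end{equation}
\begin{equation}\label{tan}
\begin{gathered}
D\theta=0,\qquad\textstyle\sum\zeta^i\wedge\theta^i=0,\qquad D\zeta=O(|E||\theta|^2),\\
F^i_j=\zeta^i\wedge\zeta^j-\theta^i\wedge\theta^j+O(|E||\theta|^2).
\end{gathered}
\end{equation}
The solution $S$ of the Riccati equation $S'+S^2=I+O(|E|)$ exists for all $r\ge0$, so it is bounded. Gronwall's inequality applied to \eqref{rad} then gives
\begin{equation}\label{gron}
|\theta_t(\xi)|\le Ce^{t-r}|\theta_r(\xi)|\qquad(\xi\in T\Sigma,\ t\ge r).
\end{equation}
Put $a=\frac12e^{-r}(\theta+\zeta)$ and $b=\frac12e^r(\theta-\zeta)$, so that $\theta=e^ra+e^{-r}b$.

\begin{lemm}\label{flat}
Suppose that $\Sigma$ is simply connected, $\alpha>2$ and $\liminf e^{3r}\varepsilon(r)=0$. Then $a,b,\omega$ converge uniformly to forms $\bar a,\bar b,\bar\omega$. There are $C^1$ future null vector fields $N_\pm:\Sigma\to\RR^{n+1,1}$ with $\langle N_+,N_-\rangle=-\frac12$, and locally $C^1$ orthonormal frames $f_i$ of their orthogonal complement, such that
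\begin{equation}\label{pf}
dN_+=\bar a^if_i,\qquad dN_-=\bar b^if_i,\qquad df_j=\bar\omega^i_jf_i+2\bar a^jN_-+2\bar b^jN_+.
\end{equation}
The map $\Phi=e^rN_++e^{-r}N_-$ from the collar to $\HH^{n+1}$ satisfies $\Phi^*g_{\HH}=(1+O(e^{-\alpha r}))g$ as quadratic forms.
\end{lemm}

\begin{proof}
We have $a'=O(e^{-r}|E|)\theta$ and $b'=O(e^r|E|)\theta$. By \eqref{rad} and \eqref{gron} the three limits exist, and
\begin{equation}\label{err}
|(e^r\bar a+e^{-r}\bar b-\theta_r)(\xi)|\le Ce^{-\alpha r}|\theta_r(\xi)|.
\end{equation}
By \eqref{tan}, $\sum a^i\wedge b^i=0$, and the forms
$$Da,\qquad Db,\qquad F^i_j+2(a^i\wedge b^j+b^i\wedge a^j)$$
are $O(e^{3r}|E|)$. They tend to zero in $L^1(\Sigma)$ along a sequence of radii. Hence the same expressions in $\bar a,\bar b,\bar\omega$ vanish as distributions. These equations are exactly the integrability conditions of \eqref{pf}.

A linear Pfaffian system with continuous coefficients that satisfies its integrability conditions in this sense has a unique local $C^1$ solution for each initial value \cite{HW,Ma}. The system \eqref{pf} is covariant under changes of frame and preserves the stated inner products. Since $\Sigma$ is simply connected, it has a global solution. Finally, $\Phi^*g_{\HH}=dr^2+\sum(e^r\bar a^i+e^{-r}\bar b^i)^2$, and \eqref{err} applies.
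\end{proof}

Now let the collar be convex. Fix $\beta$ with $1<\beta<\min(\alpha,2)$, and put $\sigma=S-I$. As in \cite{ST,HQS}, the Riccati equation gives $S\ge0$ for large $r$, and hence $|\sigma|'\le-|\sigma|+Ce^{-\beta r}$ in the operator norm. Thus $|\sigma|\le Ce^{-r}$. Using the equation again, $|\sigma|'\le-(2-Ce^{-r})|\sigma|+Ce^{-\beta r}$, so $|\sigma|\le Ce^{-\beta r}$.

The coframe $\vartheta=e^{-r}\theta$ of $h_r$ satisfies $\vartheta'=\sigma\vartheta$. It therefore converges at the rate $e^{-\beta r}$ to a continuous coframe, which is also the limit $\bar a$ of $a$. We set $h=\sum(\bar a^i)^2$. Since $\alpha>1$, $\omega$ converges uniformly to some $\bar\omega$, and $d\bar a=-\bar\omega\wedge\bar a$ weakly. In the Gauss equation the term linear in $\sigma$ has no Weyl part. So the Weyl and scalar curvatures of $h_r$ satisfy
\begin{equation}\label{gauss}
|W(h_r)|+|R(h_r)-2(n-1)e^{2r}\tr\sigma|\le C\big(e^{2r}|E|+e^{(2-2\beta)r}\big),
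\end{equation}
where $W=0$ if $n\le3$.

For a Lipschitz function $\phi$ with small support,
\begin{equation}\label{weak}
\int\phi\,R_{ijkl}(h_r)\,dA_{h_r}=\int\phi\,F^i_j\wedge*(\vartheta^k\wedge\vartheta^l).
\end{equation}
Here $*(\vartheta^k\wedge\vartheta^l)$ is, up to sign, the product of the remaining $\vartheta^m$. Integrate $d\omega$ by parts and use $d\vartheta=-\omega\wedge\vartheta$. The right side becomes the integral of an exterior polynomial in $\phi,d\phi,\vartheta,\omega$, at most quadratic in $\omega$. Hence it converges as $r\to\infty$. The limit defines the curvature of $h$ as a distribution, by a formula which is invariant under $C^1$ changes of coordinates.

Fix $p>n$. Suppose that $\bar a$ has $W^{1,p}$ coefficients in some $C^1$ chart. Then $\bar\omega$ is its Levi-Civita form. Mollifying $\bar a$ shows that our distribution is the usual distributional curvature of the $W^{1,p}$ metric $h$ in that chart.

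\begin{lemm}\label{chart}
Each point of $\Sigma$ has a $C^1$ chart in which $\bar a$ has $W^{1,p}$ coefficients.
\end{lemm}

\begin{proof}
Let $\eta>0$ be small. After a linear change of coordinates and a constant rescaling, we have $|\vartheta^i-dx^i|+|\omega|\le\eta$ on the Euclidean unit ball, for all large $r$. Let $y^i$ be the $h_r$-harmonic function with boundary values $x^i$. Then $\|d(y^i-x^i)\|_{L^2}\le C\eta$.

Let $e_k$ be the frame dual to $\vartheta$. Fix $i$ and put $m_k=e_ky^i$. The equations $ddy^i=0$ and $\Delta y^i=0$ give
$$e_km_l-e_lm_k=O(\eta|m|),\qquad\textstyle\sum_le_lm_l=O(\eta|m|).$$
For a test function $\phi$, Stokes' theorem gives
$$\int(e_km_l\,e_l\phi-e_lm_l\,e_k\phi)\,dA_{h_r}=\pm\int m_l\,d\phi\wedge d{*}(\vartheta^k\wedge\vartheta^l).$$
Summing over $l$, we get $\Delta m_k=\dv Z_k$ weakly, with $|Z_k|\le C\eta|m|$. The coefficients of $\Delta$ are uniformly close to the Euclidean ones. The interior $W^{1,q}$ estimates for equations in divergence form, iterated with the Sobolev embedding, give $\|m_k-\delta^i_k\|_{W^{1,p}(B_{1/2})}\le C\eta$.

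A subsequence as $r\to\infty$ yields $C^1$ functions $y^i$ with $dy=m\bar a$, where the matrix $m$ lies in $W^{1,p}$ and is uniformly close to $I$. Thus $y$ is a chart near the origin, and $\bar a=m^{-1}dy$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{sob}}: The limits have been constructed above, and the case $n=2$ is the Gauss--Bonnet theorem. For $n\ge3$ we claim that there is a conformal $C^1$ diffeomorphism $\Psi:(\Sigma,h)\to\Sp^n$ such that $\bar a$ has $W^{1,p}$ coefficients in the smooth charts of $\Sp^n$.

Let $n=3$. In Lemma \ref{flat} write $N_+=\nu\,(1,\Psi)$, with $\nu>0$ and $\Psi\in\Sp^3$. Then $h=\langle dN_+,dN_+\rangle=\nu^2\Psi^*g_{\Sp}$. So $\Psi$ is a local diffeomorphism, and hence a diffeomorphism. Moreover $\bar a^i=\nu\langle(0,d\Psi),f_i\rangle$ has $C^1$ coefficients.

Let $n\ge4$. By \eqref{gauss}, $W(h_r)\to0$ in $L^1$ along a sequence. So $W(h)=0$ in the charts of Lemma \ref{chart}. By \cite[Theorem 1.3]{JLS}, a H\"older continuous $W^{1,n}$ metric with vanishing Weyl tensor, $n\geq4$, is a function times the Euclidean metric in suitable local $n$-harmonic coordinates. For a $W^{1,p}$ metric these coordinates are of class $C^1\cap W^{2,p}$ \cite[Section 2]{JLS}, so $\bar a$ is still $W^{1,p}$ in them. The transition maps between such charts are $C^1$ and conformal. They are therefore smooth \cite[Theorem 1.2]{JLS}, and M\"obius by Liouville's theorem. As $\Sigma$ is closed and simply connected, Kuiper's developing map \cite{K} is the required $\Psi$.

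Identify $\Sigma$ with $\Sp^n$ by $\Psi$. Then $h=\lambda^{4/(n-2)}g_{\Sp}$ with $0<\lambda\in W^{1,p}$. Conformal covariance, applied to smooth approximations of $\lambda$, gives
$${\cal Y}(u)=\int_{\Sp^n}\frac{4(n-1)}{n-2}|\nabla(\lambda u)|^2+n(n-1)(\lambda u)^2 .$$
Thus \eqref{Y} is the sharp Sobolev inequality on $\Sp^n$.\qed

\medskip
We turn to convexity. Call a continuous function $v$ \emph{asymptotically Busemann} if there are unit vectors $e_x\in T_xX$ such that, as $x\to\infty$,
\begin{equation}\label{bus}
e^{v(\exp_x\xi)-v(x)}=\cosh|\xi|+\frac{\sinh|\xi|}{|\xi|}\langle e_x,\xi\rangle+o(1)\quad\text{uniformly for }|\xi|\le1.
\end{equation}
Busemann functions of $\HH^{n+1}$ satisfy this with no error term. The next lemma combines the smoothing of Greene and Wu \cite{GW} with a standard argument, cf.\ \cite{BM}.

\begin{lemm}\label{moll}
Let $U\subset X$ be a closed noncompact domain with compact boundary, on which $K\to-1$ and the injectivity radius has a positive lower bound. Suppose that $v$ is asymptotically Busemann on $U$ and tends to $+\infty$. Then, outside a compact set, $U$ is a finite union of convex collars.
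\end{lemm}

\begin{proof}
Choose a smooth function $k\ge0$ on $[0,\infty)$, equal to $1$ near $0$, with small support. Put $w(x)=\int e^{v(y)}k(d(x,y))\,dy$. For a Busemann function on $\HH^{n+1}$ this gives $w=ce^v$ with $c>0$ constant, so that $|\nabla w|=w$ and $\nabla^2w=wg$.

On $U$, differentiate under the integral sign. By comparison, the Hessian of $d(\cdot,y)$ and the Jacobian of $\exp_x$ tend uniformly to their hyperbolic values. With \eqref{bus} this gives
$$w=(c+o(1))e^v,\qquad|\nabla w|=(1+o(1))w,\qquad\nabla^2w=(1+o(1))wg.$$
For large $L$, the level set $\{w=L\}$ is therefore compact, smooth and convex, and $K<0$ beyond it. Its outward normal geodesics have no focal points, and $w$ increases along them at least at a fixed linear rate. So the normal exponential map is a proper local diffeomorphism onto $\{w\ge L\}$. It is one-to-one over $\{w=L\}$, and hence a diffeomorphism. The parallel hypersurfaces are convex by the Riccati equation.
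\end{proof}

\noindent{\bf Proof of Theorem \ref{cvx}}: Take $\Phi$ from Lemma \ref{flat}. For large $r_0$ it is a local diffeomorphism on $U=\{r\ge r_0\}$ which changes lengths by a factor of at most $2$. Let $B\subset\HH^{n+1}$ be a closed ball containing $\Phi(\partial U)$. By completeness, paths in $\HH^{n+1}\setminus B$ lift to $U$. So $\Phi|_U$ is a covering over this simply connected set. The covering is nonempty, because the $r$-lines are mapped to geodesic rays.

Choose one sheet, and let $V$ be the part of it over the complement of a larger concentric open ball. Then $V$ is closed and noncompact, with compact boundary. So it contains $\{r\ge r_1\}$ for some $r_1$. Thus $\Phi$ identifies a neighborhood of the end with the exterior of a ball, with distortion tending to $1$. Hence unit balls in $U$ have volume bounded below, and the injectivity radius is bounded below. The distance from $\Phi(x)$ to the center of $B$ is asymptotically Busemann and tends to infinity. Lemma \ref{moll} now gives a convex collar. Its cross-section is simply connected, because each of the two collars contains a tail of the other.\qed

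\section{Structure at infinity of three-manifolds}

Throughout this section $X$ is as in Theorem \ref{A}. In dimension three the tensor $\Ric+2g\ge0$ determines $E$, and its trace is $R+6$. So $|E|=o(e^{-2\rho})$, and in particular the curvature is bounded.

\begin{theo}\label{three}
$X$ contains a convex collar with simply connected cross-section.
\end{theo}

The first step is an isoperimetric inequality. We write $P$ for perimeter.

\begin{lemm}\label{cheeger}
$P(D)\ge2\Vol(D)$ for every compact smooth domain $D\subset X$.
\end{lemm}

\begin{proof}
Suppose that $P(D)<\kappa\Vol(D)$, where $\kappa=2\tanh c$ and $c>0$. We use the following construction twice. Given a compact set $D'$ and a constant $\kappa'$, choose a compact smooth domain $D''$ containing $D'$ in its interior. Choose a smooth function $\mu\le\kappa'$ which equals $\kappa'$ on $D'$ and is less than the mean curvature of $\partial D''$ along $\partial D''$. Minimize $P(\Omega)-\int_\Omega\mu$ among subsets of $D''$. The surfaces parallel to $\partial D''$ are barriers. So a minimizer lies in the interior of $D''$, and it has smooth boundary with outward mean curvature $\mu$.

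First take $D'=D$ and $\kappa'=\kappa$. The minimizer $\Omega_0$ is nonempty, since the functional is negative at $D$. Next, for large $L$, let $D'$ be the closed $(L+1)$-neighborhood of $\Omega_0$, and take $\kappa'=2\tanh(L+c+1)$. Call the minimizer $\Omega$. By minimality of both sets and submodularity of perimeter,
$$\kappa'\Vol(\Omega_0\setminus\Omega)\le P(\Omega\cup\Omega_0)-P(\Omega)\le P(\Omega_0)-P(\Omega\cap\Omega_0)\le\kappa\Vol(\Omega_0\setminus\Omega).$$
Hence $\Omega_0\subset\Omega$.

Let $\ell=d(\Omega_0,\partial\Omega)$, and suppose that $\ell\le L$. Apply the second variation formula to a shortest segment, using parallel normal fields multiplied by $\cosh(t+c)$. Since $\Ric\ge-2g$ and $\partial\Omega_0$ has mean curvature at most $2\tanh c$, the mean curvature of $\partial\Omega$ at the endpoint is at most $2\tanh(\ell+c)$. For $\ell=0$ the same follows from tangency. But this mean curvature equals $\kappa'$, a contradiction. Therefore $\ell>L$.

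On $M=X\setminus\operatorname{int}\Omega$ we thus have $K\le-1+o(e^{-2L})$. At a point where both principal curvatures of $\partial\Omega$ are nonnegative, its Gauss curvature is at most
$$-1+o(e^{-2L})+\tanh^2(L+c+1),$$
which is negative for large $L$. Alexander, Berg and Bishop \cite{ABB} proved that a manifold with boundary is locally $\mathrm{CAT}(0)$ if its interior sectional curvatures are nonpositive, and its boundary has nonpositive curvature on every plane whose normal curvature vectors all point out of the manifold. We have just verified these conditions for $M$. By the Cartan--Hadamard theorem, each component of $M$ is aspherical.

Choose a compact smooth domain $D_1\supset\Omega$ so large that all loops in $\partial D_1$ are null-homotopic in $M$. By asphericity, each component of $\partial D_1$ is null-homotopic in $M$. So $[\partial D_1]=0$ in $H_2(M;\mathbb Z_2)$. But a generic proper curve in $M$ from $\partial\Omega$ to infinity crosses $\partial D_1$ an odd number of times. This is a contradiction.
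\end{proof}

By the coarea formula and approximation,
\begin{equation}\label{L1}
\int_X|\nabla\phi|\ge2\int_X|\phi|\qquad\text{for }\phi\in W^{1,1}(X).
\end{equation}
In particular, $\Vol B_t(o)\ge ce^{2t}$ for $t\ge1$, and the bottom of the spectrum of $X$ is at least $1$.

\begin{lemm}\label{ray}
There is a ray $\gamma$ from $o$ with $\inf_t\Vol B_1(\gamma(t))>0$.
\end{lemm}

\begin{proof}
Let ${\cal J}(t,\xi)$ be the Jacobian in polar coordinates at $o$, set to zero beyond the cut point. The ratio ${\cal J}/\sinh^2t$ is nonincreasing in $t$, and its limit has positive integral over the unit sphere. So the limit is at least some $\delta>0$ on a set $A$ of positive measure. Let $\xi_0\in A$ be a density point, and let $\gamma$ be its ray.

As long as a geodesic from $o$ stays within distance $1$ of $\gamma$ at equal times, $|E|\le Ce^{-2t}$ along it, so its Jacobi fields grow at most like $Ce^t$. By continuity there is $\delta'>0$ such that the geodesics with $|\xi-\xi_0|\le\delta'e^{-t}$ stay within distance $\frac12$ of $\gamma$ up to time $t$. For large $t$, the directions of $A$ in this cap have measure at least $ce^{-2t}$. Integrating ${\cal J}\ge\delta\sinh^2$ over these directions and over $[t-\frac12,t]$ proves the lemma.
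\end{proof}

For $p\in X$ let $G$ be the minimal positive Green's function, with $\Delta G=-\delta_p$. Put
\begin{gather*}
v=-\tfrac12\log G,\qquad s=|\nabla v|^2,\qquad T=\nabla^2v+dv\otimes dv-sg,\\
Q=|T|^2+(\Ric+2g)(\nabla v,\nabla v)\ge0.
\end{gather*}
Then $\Delta v=2s$, $\tr T=0$ and $\nabla s=2T(\nabla v)$. Hence $|\nabla^2v|^2=|T|^2-\langle\nabla s,\nabla v\rangle+2s^2$, and Bochner's formula takes the form
\begin{equation}\label{boch}
\dv Y=Q,\qquad Y=\tfrac12\nabla s+(1-s)\nabla v.
\end{equation}
By the Cheng--Yau gradient estimate, $s\le C$ outside $B_{1/2}(p)$. In what follows $C$ is independent of $p$, while $C_p$ may depend on it.

\begin{lemm}\label{green}
Let $m=\Vol B_3(p)$. Then $\Vol\{v\le t\}\le e^{2t}$, and
\begin{equation}\label{Qest}
\int_{X\setminus B_2(p)}Q\le Cm,
\end{equation}
\begin{equation}\label{sest}
\int_{\{v\le t\}\setminus B_2(p)}(1-s)^2\le Cmt+C_p\quad\text{for large }t.
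\end{equation}
\end{lemm}

\begin{proof}
The Dirichlet Green's functions $G_k$ of an exhaustion satisfy
$$\int\min(G_k,\tau)^2\le\int|\nabla\min(G_k,\tau)|^2=\tau.$$
Letting $k\to\infty$ with $\tau=e^{-2t}$ gives the volume bound.

Outside $B_{1/2}(p)$ we have $|Y|\le C(1+\sqrt Q)$. Testing \eqref{boch} with $\phi^2$ therefore gives $\int\phi^2Q\le C\int(\phi^2+|\nabla\phi|^2)$ for Lipschitz $\phi$ with compact support outside that ball. By approximation this also holds for bounded Lipschitz $\phi$ whose support there has finite volume. It follows that $\int_{B_2(p)\setminus B_1(p)}|Y|\le Cm$, and that $Q$ and $|Y|$ are integrable on each set $\{v\le t\}\setminus B_1(p)$. We do not yet know that these sets are bounded. However, on a complete manifold $\int\dv Z=0$ whenever $|Z|$ and $\dv Z$ are integrable, and this justifies the integrations by parts below.

Fix a smooth nonincreasing function $\varphi$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Write $\varphi_t=\varphi(v-t)$ and $\psi_t=-\varphi'(v-t)$.

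\medskip\noindent{\bf Claim 1}: $I(t):=\int\varphi_t(1-s)\le0$.

Integrating $\dv(\varphi_t\nabla v)$ gives $\int\psi_ts=2\int\varphi_ts$. The pole contributes nothing, since $|\nabla v|=O(1/d(p,\cdot))$ there. By \eqref{L1},
$$2\int\varphi_t\le\int\psi_t|\nabla v|\le\frac12\int\psi_t(1+s).$$
Subtracting, we get $I'\ge4I$. Since $I(t)\le e^{2t+2}$, the claim follows.

\medskip
Let $\eta$ be a cutoff which vanishes on $B_1(p)$ and equals $1$ outside $B_2(p)$, with $|\nabla\eta|\le1$. For $t\ge\sup_{B_2(p)}v$ define
$$N(t)=\int\eta\varphi_t\,s(1-s),\qquad J=N'=\int\psi_t\,s(1-s),\qquad{\cal F}(t)=\int\psi_t\langle Y,\nabla v\rangle.$$
Since $s(1-s)=(1-s)-(1-s)^2$, Claim 1 gives
\begin{equation}\label{N}
N(t)+\int\eta\varphi_t(1-s)^2\le C_p.
\end{equation}
Integrating $\dv(\eta\varphi_tY)$ gives
\begin{equation}\label{Fl}
{\cal F}(t)=\int\eta\varphi_tQ+\int\langle Y,\nabla\eta\rangle.
\end{equation}
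Thus $\cal F$ is nondecreasing and ${\cal F}\ge-Cm$.

\medskip\noindent{\bf Claim 2}: $J\ge{\cal F}/2$ and ${\cal F}\le0$.

Integrating $\dv(\psi_t(1-s)\nabla v)$ gives $\int\psi_t\langle\nabla s,\nabla v\rangle=2J-J'$. Hence ${\cal F}=2J-J'/2$. As $|J|\le Ce^{2t}$,
$$J(t)=2\int_t^\infty e^{4(t-\tau)}{\cal F}(\tau)\,d\tau\ge\frac12{\cal F}(t).$$
If ${\cal F}(t_1)>0$, then $N'\ge{\cal F}(t_1)/2$ for all $t\ge t_1$, which contradicts \eqref{N}. This proves the claim.

\medskip
Now \eqref{Qest} follows from \eqref{Fl} and ${\cal F}\le0$. The estimate \eqref{sest} follows from \eqref{N} and $N'\ge-Cm$.
\end{proof}

\begin{lemm}\label{limit}
Let $v_j,s_j,T_j,Q_j$ belong to poles $p_j$. Suppose that $d(p_j,x_j)\to\infty$, $\Vol B_1(x_j)\ge c>0$ and $\int_{B_3(x_j)}Q_j\to0$. After passing to a subsequence, the balls $B_2(x_j)$ converge in $C^{1,\mu}$, $0<\mu<1$, and $v_j-v_j(x_j)$ converges in $C^1$. The limit $v$ is either constant or satisfies
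\begin{equation}\label{horo}
|\nabla v|=1,\qquad\nabla^2v=g-dv\otimes dv.
\end{equation}
\end{lemm}

\begin{proof}
The metrics subconverge in harmonic coordinates, by bounded curvature and the volume bound. The positive harmonic functions $G_j/G_j(x_j)$ subconverge in $C^1$ and weakly in $W^{2,2}$, by Harnack's inequality and elliptic estimates. Since $T_j\to0$ in $L^2$, the limit has $T=0$, and so $s$ is constant. Passing to the limit in \eqref{boch} gives $0=(1-s)\Delta v=2s(1-s)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{three}}: We first show that $\inf_x\Vol B_1(x)>0$. Otherwise, by volume comparison, there are points $p_j$ with $m_j=\Vol B_3(p_j)\to0$, and their distance from the ray $\gamma$ of Lemma \ref{ray} tends to infinity. By \eqref{Qest} and Lemma \ref{limit}, the distance from $s_j$ to the set $\{0,1\}$ tends to zero uniformly on the $1$-neighborhood of $\gamma$. This neighborhood is connected. So for large $j$ the function $s_j$ is either close to $0$ on all of it or close to $1$ on all of it.

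In the first case $v_j\le v_j(o)+t+1$ on $B_1(\gamma(t))$. The left side of \eqref{sest} is then at least $c't-C_{p_j}$, with $c'>0$ independent of $j$. This is impossible once $Cm_j<c'$.

Hence $s_j(o)\to1$. By \eqref{Qest}, a subsequence of $v_j-v_j(o)$ converges locally smoothly on $X$ to a solution of \eqref{horo}. Its gradient flow splits $X$ as $(\RR\times Z,\,dt^2+e^{2t}g_Z)$. The planes tangent to $Z$ have curvature $-1+e^{-2t}K_Z$. This is bounded as $t\to-\infty$, so $Z$ is flat. Every loop in $X$ can be moved off any compact set, so $X$ is simply connected. Thus $X=\HH^3$, which contradicts $m_j\to0$.

Therefore $X$ is noncollapsed, and its injectivity radius has a positive lower bound. Now take $p=o$. The function $v$ is Lipschitz away from $o$ and its sublevel sets have finite volume, so $v\to+\infty$. By \eqref{Qest}, $\int_{B_3(x)}Q\to0$ as $x\to\infty$. By Lemma \ref{limit}, $s$ tends to $0$ or to $1$ on each of the finitely many unbounded components of the complement of a large compact domain.

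Suppose that $s\to0$ on one of them. Then $v=o(\rho)$ along a ray in it. The left side of \eqref{sest} therefore grows faster than linearly in $t$, a contradiction. So $s\to1$, and every limit of $v$ at infinity solves \eqref{horo} for a metric of curvature $-1$. This gives $\nabla^2e^v=e^vg$ in the limit, and integration along geodesics yields \eqref{bus}. Lemma \ref{moll} now provides a convex collar. Its cross-section is simply connected because $X$ is simply connected at infinity.\qed

\section{Proofs of the main results}

\noindent{\bf Proof of Theorem \ref{C}}: We use the notation of Section 2. The function $f=\rho-r$ is bounded on the collar, and $|\nabla\rho|=1$ gives
\begin{equation}\label{eik}
-2\partial_rf=|\nabla f|^2\quad\text{a.e.}
\end{equation}
Let $c(t)$ be a minimizing geodesic from $o$ to a distant point of the collar. After a uniformly bounded time it lies in the collar, with $|r(c(t))-t|\le C$, and $\tau=(r\circ c)'$ satisfies
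$$\tau'=\nabla^2r(c',c')\ge(1-Ce^{-\beta t})(1-\tau^2).$$
The bound on $r(c(t))-t$ also forces $\tau\ge0$ at some later, uniformly bounded, time. So $\tau\ge\tanh(t-C)$ from then on, and
\begin{equation}\label{grad}
|\nabla f|^2=2(1-\tau)\le Ce^{-2r}\quad\text{a.e.}
\end{equation}
By \eqref{eik} and \eqref{grad}, $f(\cdot,r)$ converges uniformly to a function $f_\infty$. Put ${\cal V}=\int_\Sigma e^{-nf_\infty}dA_h$. The part of $B_L(o)$ in the collar has volume $({\cal V}+o(1))e^{nL}/n$. A hyperbolic ball of radius $L$ has volume $(2^{-n}|\Sp^n|+o(1))e^{nL}/n$. By the equality case of the Bishop--Gromov theorem, it suffices to prove
\begin{equation}\label{goal}
{\cal V}\ge2^{-n}|\Sp^n|.
\end{equation}

The trace of the Riccati equation and $\Ric\ge-ng$ give $(\tr\sigma)'\le-2\tr\sigma$. So $e^{2r}\tr\sigma$ is nonincreasing in $r$. Choose $r_j\to\infty$ with $e^{2r_j}\varepsilon(r_j)\to0$, and apply \eqref{gauss} at $r_j$. For every $r$ and every Lipschitz $\phi\ge0$ we obtain
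\begin{equation}\label{mean}
2(n-1)\int_\Sigma\phi\,e^{2r}\tr\sigma(\cdot,r)\,dA_h\ge\langle R_h,\phi\rangle.
\end{equation}
Here, and again below, exchanging $dA_{h_r}$ and $dA_h$ in the integral costs only $O(e^{(2-2\beta)r})\sup\phi$.

Let $\psi(r)$ be the piecewise linear cutoff which is $1$ on $[L,2L]$ and $0$ outside $[L-1,2L+1]$. Put $\chi=\psi e^{(2-n)\rho}$. The comparison $\Delta\rho\le n\coth\rho$ holds across the cut locus in the sense of distributions. Testing it with $\chi$ gives
$$-\int\psi'e^{(2-n)\rho}(1+\partial_rf)+(n-2)\int\chi\le n\int\chi\coth\rho.$$
The identity $\int\dv(\chi\partial_r)=0$ reads
$$\int\psi'e^{(2-n)\rho}+\int\chi\big((2-n)(1+\partial_rf)+n+\tr\sigma\big)=0.$$
We add the two and use \eqref{eik}. The remaining term in $\psi'$ is bounded independently of $L$, by \eqref{grad}. Hence
\begin{equation}\label{key}
\int\chi\Big(\tr\sigma+\frac{n-2}2|\nabla f|^2\Big)\le n\int\chi(\coth\rho-1)+C=2n{\cal V}L+o(L).
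\end{equation}

If $n=2$, then \eqref{mean} with $\phi=1$ and Theorem \ref{sob} bound the left side below by $4\pi L-o(L)$. So ${\cal V}\ge\pi$, which is \eqref{goal}.

If $n\ge3$, put $u_r=e^{(2-n)f(\cdot,r)/2}$. These functions are uniformly Lipschitz on $\Sigma$ by \eqref{grad}, and $\chi\,dV=\psi u_r^2e^{2r}dA_{h_r}dr$. Discard the radial part of $\nabla f$ and apply \eqref{mean} with $\phi=u_r^2$. Then \eqref{key} gives
$$\int\psi(r)\,{\cal Y}(u_r)\,dr\le4n(n-1){\cal V}L+o(L).$$
Since $\int_\Sigma u_r^{2n/(n-2)}dA_h\to{\cal V}>0$, inequality \eqref{Y} yields $|\Sp^n|^{2/n}{\cal V}^{(n-2)/n}\le4{\cal V}$. This is \eqref{goal}.\qed

\medskip
\noindent{\bf Proof of Theorems \ref{A} and \ref{B} and Corollary \ref{cor}}: Theorem \ref{B}(a) is a special case of Theorem \ref{C}. For Theorem \ref{A} and Theorem \ref{B}(b), a convex collar with simply connected cross-section is provided by Theorem \ref{three} and Theorem \ref{cvx}, respectively. Its radial coordinate differs from $\rho$ by a bounded amount. So the rate of decay is preserved, and Theorem \ref{C} applies. Finally, a manifold with a pole is simply connected at infinity and contains a collar over $\Sp^n$. This gives the corollary.\qed

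\medskip
\noindent{\bf Proof of Proposition \ref{D}}: Let $q\not\equiv1$ be a smooth function with $0\le q\le1$, equal to $1$ outside a compact subset of $(0,\infty)$. Solve $y''=qy$ with $y(0)=0$ and $y'(0)=1$, and let $g=dr^2+y^2g_{\Sp}$. The sectional curvatures lie between $-q$ and $(1-y'^2)/y^2$. We have $y'\ge1$, and $y'^2-y^2$ is nonincreasing and eventually constant. Hence $-1\le K\le0$ and $K+1=O(y^{-2})=O(e^{-2r})$. The metric is not hyperbolic because $q\not\equiv1$.

For $n=3$, let $\sigma_1,\sigma_2,\sigma_3$ be the left-invariant forms on $\Sp^3$ with $\sum\sigma_i^2=4g_{\Sp}$. For $m>0$ put $k=1-4m^2$ and $V=(x-2m)(x+k/x)$. The metric
$$g=V^{-1}dx^2+x(x-2m)(\sigma_1^2+\sigma_2^2)+4m^2V\sigma_3^2,\qquad x\ge2m,$$
is Pedersen's complete self-dual metric on $\RR^4$ with $\Ric=-3g$ \cite{P}, written in Taub--NUT form. Here $x$ is comparable to $e^\rho$. Differentiating $\sqrt{x(x-2m)}$ and $2m\sqrt V$ twice with respect to arclength, we find the radial curvatures
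$$-1-\frac{mk}{x^3},\qquad-1-\frac{mk}{x^3},\qquad-1+\frac{2mk}{x^3}.$$
Since $g$ is Einstein, self-dual and $U(2)$-invariant, all sectional curvatures lie between these values. Thus $|K+1|=O(e^{-3\rho})$ and $|K+1|\le|k|/(4m^2)$. For $m\ne\frac12$ close to $\frac12$, the metric is negatively curved and not hyperbolic.\qed

\end{document}
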